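\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\def\su{\mathcal{SU}_C}\def\ww{\mathcal W}\def\ll{\mathcal L}
\def\oo{\mathcal O}\def\kk{\mathcal K}\def\qq{\mathcal Q}
\def\pp{\mathcal P}\def\rr{\mathcal R}\def\lag{\mathfrak L}
\def\Q{\mathbf Q}\def\bp{\mathbf P}\def\ba{\mathbf A}
\def\hb{\overline H}\def\dual{^{\vee}}

\begin{document}

\title{A Lefschetz theorem for Brill-Noether loci in $\su(2,K)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Let $C$ be a smooth complex projective curve of genus $g>2$, let $\su(2,K)$ be its moduli variety of semistable rank 2 bundles with canonical determinant, and let $\ll$ be the ample generator of the Picard group. The Brill-Noether locus $\ww^{k-1}\subset\su(2,K)$ is the closure of the set of stable bundles having at least $k$ sections. Its expected dimension is
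$$\rho=3g-3-\binom{k+1}2.$$
Oxbury, Pauly and Previato \cite{OPP} described many of these loci in genus at most 6, and drew attention to the lack of a general theory like that for line bundles. Since then Teixidor \cite{T2} has settled their local structure on a general curve. Nonemptiness, conjectured for $\rho\geq0$ in \cite{BF}, is studied in \cite{T1} and \cite{LNP}; and Mukai \cite{M1}, \cite{M2} has found Fano threefolds and K3 surfaces among the first examples.

Our subject is the cohomology of these varieties. For line bundles it is controlled, below the middle dimension, by the theorems of Fulton--Lazarsfeld \cite{FL} and Debarre \cite{De}. Their proofs rest on the ampleness of the Picard bundle. The corresponding bundle in rank 2 is not ample: it has negative quotients on spaces of extensions.

We shall nevertheless prove a Lefschetz theorem, for all $g$ and $k$. Let $C$ be general, and let $\ww_\circ\subset\ww^{k-1}$ be the smooth dense open set of stable bundles with exactly $k$ sections. Write $\hb^*(\ww_\circ)$ for the image of the rational cohomology of a smooth compactification. Call a class {\it tautological} if it is a polynomial in the K\"unneth components of $c_2({\rm End}\,E)$ and the Chern classes of $H^0(E)$, where $E$ is the universal bundle. The main result ({\bf 5.1}) is:

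\medskip\noindent
{\it For $i<\rho$, the space $\hb^i(\ww_\circ)$ is spanned by tautological classes together with a Hodge substructure all of whose types $(p,q)$ satisfy $p,q\geq\rho/3$. In particular it is tautological for $i<2\rho/3$. If $9g\leq2k^2$, it is tautological for all $i<\rho$.}
\medskip

In degree zero this says that $\ww^{k-1}$ has at most one component when $\rho>0$. In higher degrees it shows ({\bf 5.2}) that a desingularisation of $\ww^{k-1}$ carries no holomorphic $i$-forms for $0<i<\rho$, and that $\ll$ generates the rational Picard group of $\ww_\circ$ when $\rho\geq5$. The restriction $i<\rho$ cannot be relaxed ({\bf 5.3}).

The proof is organised as follows. In section 1 we introduce the varieties $G^r$ of bundles with an $r$-dimensional space of sections. In section 2 we examine the classes on $G^r$ which arise from sections of line subbundles ({\bf 2.1}).

In section 3 we find a substitute for ampleness. The tensors dual to the equations of $G^r$ determine representations of a quiver, and hence map to an affine space by taking traces. We show ({\bf 3.1}) that, away from certain degenerate tensors, this map is within one of being semismall. The count is in the spirit of Meinhardt and Reineke \cite{MR}.

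In section 4 we combine this estimate with Artin's vanishing theorem ({\bf 4.1}). The use of an affine variety of dual tensors goes back to \cite{FL}, and the passage from a zero locus to vanishing cycles is the dimensional reduction of Donaldson--Thomas theory (see \cite{Da}). The outcome is a statement about $G^j$ in degrees less than $3g-3-j^2$, which takes no account of the symmetry of the Petri map. We recover the correct range in section 5 by taking $j$ to be half of $k$.

\bigskip\noindent{\large\bf I Bundles}

\section{The varieties $G^r$}

The generality of $C$ enters only through two theorems.

\smallskip\noindent
(Gieseker \cite{G}.) The variety of pairs $(A,W)$, with $A$ a line bundle of given degree and $W\subset H^0(A)$ of dimension $a$, is empty or smooth of dimension $g-a(a-\chi(A))$.

\smallskip\noindent
(Teixidor \cite{T2}, theorem 1.1.) For every semistable $E$ of rank 2 and determinant $K$, the Petri map $S^2H^0(E)\to H^0(S^2E)$ is injective.

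\smallskip
Cohomology has rational coefficients. For a smooth variety or quotient stack $Y$ we write $\hb^i(Y)=W_iH^i(Y)$, and call its elements {\it pure}. Pure classes extend from open subsets. Parameters of bundles are counted on stacks.

Fix $o\in C$. Let $P$ be the space of pairs $(E,\ell)$ where $E$ is semistable with determinant $K$, and $\ell\subset E_o$ is a line lying in no line subbundle of degree $g-1$. By the Hecke correspondence $P$ is a $\bp^1$-bundle over $\su(2,K(-o))$, so it is smooth and projective of dimension $3g-2$. The universal bundle with determinant $K$ lives on a $\mu_2$-gerbe over $P$, which for our purposes we need not distinguish from $P$.

Fix also a reduced divisor $D$ whose degree $d$ is sufficiently large in terms of $g$ and $k$. The space $E(D)/E(-D)$ has the symplectic form $\sum_{p\in D}{\rm Res}_p\,s\wedge t$, and contains two Lagrangian subspaces of dimension $2d$:
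$$L_1=H^0(E(D)),\qquad L_2=E/E(-D),\qquad L_1\cap L_2=H^0(E).$$
This defines a morphism from $P$ to the stack $\lag$ of symplectic spaces with two Lagrangians. At a point of $\lag$ with $L_1\cap L_2=V$ a transversal slice is $S^2V\dual$, the intersection of the Lagrangians being the kernel of the quadratic form. The derivative of $P\to\lag$ in the direction of the slice is dual to the Petri map (see \cite{BF}). So Teixidor's theorem says that {\it $P\to\lag$ is smooth}.

Let $G^r$ be the variety of triples $(E,\ell,W)$ with $W\subset H^0(E)$ of dimension $r$. Over the slice, the corresponding variety is the vector bundle $S^2(V/W)\dual$ on ${\rm Gr}(r,V)$. Hence $G^r$ is smooth and projective, and is empty or of pure dimension
$$\dim G^r=3g-2-\binom{r+1}2.$$
We write $G^{r,r'}$ for the variety of flags $W\subset W'\subset H^0(E)$ of dimensions $r,r'$. More generally, by a {\it flag variety} we mean a tower of Grassmann bundles over some $G^r$, formed from its tautological subspaces and their quotients.

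From now on we fix $k$ with $\rho>0$, and put
\begin{equation}\label{eps}
\epsilon=\rho/2\quad\hbox{if $9g\leq2k^2$},\qquad\epsilon=\rho/3\quad\hbox{otherwise.}
\end{equation}
Let $P_k\subset P$ be the smooth locus where $h^0(E)=k$, and $V$ the bundle $H^0(E)$ on it. Define a subring
$$\rr\subset\hb^*(P_k)$$
as the sum of two parts: the ring generated by $H^*(P)$ and the Chern classes of $V$, and the ideal given by the largest Hodge substructure with all types $p,q\geq\epsilon$.

We call a class on a flag variety {\it standard} if its restriction over $P_k$ is a polynomial in the Chern classes of the tautological subspaces, with coefficients in $\rr$.

\begin{lemm}\label{univ}
Let $f:F\to P$ and $f':F'\to P$ be flag varieties, and let $f_*\Q\to f'_*\Q[n]$ be a morphism of complexes pulled back from $\lag$. Then the induced map on cohomology preserves standard classes. This applies in particular to pull-back and Gysin maps along forgetful morphisms.
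\end{lemm}

\begin{proof}
The stratum $\lag_k\subset\lag$ under $P_k$ is the classifying stack of a group with Levi factor $GL(V)\times GL(L_1/V)$. Over it each complex is a sum of shifted constant sheaves, with a basis of monomials in Chern classes. The morphism is therefore a matrix with entries in $H^*(\lag_k)$. This ring is generated by the Chern classes of $V$ and $L_1$, and so maps into $\rr$.
\end{proof}

\section{Line subbundles}

Let $\Sigma^r\subset G^r$ be the closed subset where some hyperplane of $W$ consists of sections of a line subbundle of $E$. For $r\leq2$ we have, or set, $\Sigma^r=G^r$.

\begin{prop}\label{sigma}
Every class in $H^*(G^r)$ supported on $\Sigma^r$ is standard.
\end{prop}

The case $r=0$ is trivial. The case $r=1$ uses the stratification familiar from \cite{Th}.

\begin{lemm}\label{one}
$H^*(G^1)$ is generated by $H^*(P)$ and $c_1(W)$.
\end{lemm}

\begin{proof}
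Stratify $G^1$ by the degree $n$ of the zero divisor $Z$ of the section. A point of the stratum is given by $Z\in S^nC$, an extension of $K(-Z)$ by $\oo(Z)$ up to scale, and $\ell$. So the stratum is smooth of codimension $n$, and its pure cohomology is generated by $H^*(S^nC)$, $c_1(W)$ and $c_1(\ell)$.

On $G^1\times S^nC$ the map $W\to E|_Z$ is a section of a bundle of rank $2n$. Its zero set lies over the strata of degree $\geq n$, and over the $n$-th stratum it is a copy of that stratum, of codimension $2n$. Multiply the localised top Chern class by a polynomial in the above generators and push forward to $G^1$. This extends a nonzero multiple of the given class on the stratum to a homology class on the union of the strata of degree $\geq n$. By the K\"unneth formula its image in $H^*(G^1)$ is a polynomial in $c_1(W)$ over $H^*(P)$. By induction over the strata, these images span.
\end{proof}

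Let $Q^a\subset G^a$ be the locus where the whole of $W$ lies in a line subbundle.

\begin{lemm}\label{qa}
Every class in $H^*(G^a)$ supported on $Q^a$ is standard.
\end{lemm}

\begin{proof}
By lemma \ref{one} we may assume $2\leq a\leq k$. Write $g-1-m$, with $m\geq0$, for the degree of the subbundle $A$. The pair $(A,W)$ depends on $g-a(a+m)$ parameters, and the extension together with $\ell$ on $g-1+2m$. So this part of $Q^a$ has codimension at least $g-1+\binom a2+(a-2)m$. Subtracting $\dim{\rm Gr}(a,k)$ leaves
\begin{equation}\label{cam}
c(a,m)=\frac\rho3+\frac{(3a-k)(3a-k-1)}6+(a-2)m\ \geq\ \frac\rho3.
\end{equation}
The pure classes supported in codimension $c$ on a smooth variety lie in a Hodge substructure with $p,q\geq c$. Restrict our class to the Grassmann bundle over $P_k$ and expand it in Schubert classes. The coefficients then lie in a Hodge substructure with $p,q\geq\min_mc(a,m)$. This proves the lemma when $\epsilon=\rho/3$.

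Suppose now that $9g\leq2k^2$. Then $0<\rho\leq k^2/6-k/2-3$, and $k\geq8$. If $h^0(E)=k$ and $A\subset E$ has degree $g-1-m$, then $k\leq2h^0(A)+m$ and $h^0(A)(h^0(A)+m)\leq g$. Hence $m^2\geq k^2-4g\geq k^2/9$. We may therefore first remove from $G^a$ the closed set of bundles having a line subbundle with $m<k/3$. For the remaining $m$,
$$6\bigl(c(a,m)-\tfrac\rho2\bigr)\geq9a^2-(4k+3)a+\tfrac56k^2-\tfrac52k+3\geq\tfrac7{18}k^2-\tfrac{19}6k+\tfrac{11}4>0,$$
and we conclude as before.
\end{proof}

\begin{proof}[Proof of proposition \ref{sigma}]
Let $r\geq2$, and let $\Sigma'\subset G^{r-1,r}$ be the locus of flags $W'\subset W$ with $W'$ in a line subbundle $A$. It maps properly onto $\Sigma^r$, so it suffices to treat the lowest weight homology of $\Sigma'$. The closed subset where $W\subset H^0(A)$ maps to $Q^r$ and is covered by lemma \ref{qa}.

Divide the rest into strata $\Sigma'(m,a)$ by $\deg A=g-1-m$ and $h^0(A)=a$. Under specialisation $m$ can only decrease and $a$ can only increase. It is enough to extend each pure class on $\Sigma'(m,a)$ to a homology class supported on this and the more special strata, whose image in $H^*(G^{r-1,r})$ is standard.

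Let $Q(m,a)\subset Q^a$ be the locus of the triples $(E,\ell,H^0(A))$, and let $R(m,a)$ be its preimage under $f:G^{a,a+1}\to G^a$. Put $B=KA^{-1}$. A point of $R(m,a)$ consists of $A$, a point $[\bar s]\in\bp H^0(B)$, an extension class in the kernel of the surjection
$$\bar s:H^1(AB^{-1})\to H^1(A),$$
and $\ell$. Thus $Q(m,a)$ and $R(m,a)$ are both open in towers of vector bundle stacks and projective bundles over the smooth stack of such $A$. Since $h^0(B)=h^1(A)$, their dimensions differ by $-1=\dim G^{a,a+1}-\dim G^a$. Moreover $\hb^*(R(m,a))$ is generated by $\hb^*(Q(m,a))$ and the Chern class of the line $[\bar s]$.

Now let $F$ be the flag variety of subspaces
$$W'\subset U'\subset U\subset H^0(E),\qquad W'\subset W\subset U,$$
where $\dim U'=a$ and $\dim U=a+1$. Taking $U'=H^0(A)$ and $U=U'+W$ identifies $\Sigma'(m,a)$ with an open subset of the preimage of $R(m,a)$ in $F$. Its pure cohomology is therefore spanned by products of tautological Chern classes with classes $\gamma\in\hb^*(Q(m,a))$.

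Extend $\gamma$ to a homology class on the closure of $Q(m,a)$. Take its refined pull-back to $F$, multiply by the Chern classes, and push forward to $G^{r-1,r}$. The result has the required support. By the dimension count its restriction to each component of $\Sigma'(m,a)$ is a positive multiple of the given class. It is standard by lemmas \ref{qa} and \ref{univ}.
\end{proof}

\bigskip\noindent{\large\bf II Tensors}

\section{The trace map}

Fix $j\leq k$. For $r\leq j$ let $X_r$ be the variety of triples $(E,\ell,\tau)$ with $\tau\in L_1\otimes L_2$ of rank at most $r$, and $X_r^\circ$ the part of rank exactly $r$. We have
$$\dim X_r=\Delta+1,\qquad\Delta=3g-3+4rd-r^2.$$
Contracting $\tau$ with the symplectic form gives a function $w$ on $X=X_j$.

For $\tau$ of rank $r$, let $W\subset L_1$ and $T\subset L_2$ be the $r$-dimensional subspaces with $\tau\in W\otimes T$. Then $\tau$ identifies $T$ with $W\dual$. Trivialise $K$ and $\oo(D)$ at each $p\in D$, so that all values $s(p),t(p)$ lie in the symplectic plane $E_p$. We obtain linear maps
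$$\omega_i:W\to T,\qquad\eta_p:T\to W,\qquad\zeta_p:W\to W,\qquad\zeta_p^t:T\to T.$$
Here the $\omega_i$ are the components of $s\wedge s'\in H^0(K(2D))$ in a fixed basis, $\eta_p$ is the form $t(p)\wedge t'(p)$, and $\zeta_p$ is the pairing $s(p)\wedge t(p)$.

This is a representation of a quiver with two vertices. Its traces along oriented cycles are contractions of copies of $\tau$, and so are regular functions on $X$. Finitely many of them determine the composition factors \cite{LP}. These functions, together with $w$, define the {\it trace map} to an affine space:
$$\pi:X\to\ba.$$

Let $U_r\subset X_r^\circ$ be the open set where the following hold.
\begin{enumerate}
\item[(a)] No hyperplane of $W$ lies in a line subbundle of $E(D)$.
\item[(b)] No nonzero element of $T$ vanishes at $g$ points of $D$.
\item[(c)] No hyperplane of $T$ spans at most a line in $E_p$ for $2g-1$ points $p\in D$.
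\end{enumerate}
For $r\leq2$ the set $U_r$ is empty.

\begin{prop}\label{small}
$\dim(U_r\times_\ba U_r)\leq\dim X_r+1$.
\end{prop}

\begin{proof}
We must show that $2\dim Y-\dim\pi(Y)\leq\Delta+2$ for every irreducible $Y\subset U_r$. We shall cover $U_r$ by finitely many families. On each we define an equivalence relation such that a fibre of $\pi$ meets only finitely many classes. It is then enough to show that equivalent pairs $(E,\tau),(E',\tau')$ in the same family depend on at most $\Delta$ parameters, the lines $\ell,\ell'$ accounting for two more. `Bounded' will mean bounded independently of $d$.

\medskip{\it Case 1: the representation is simple.}
An isomorphism between two such representations is proportional to its inverse transpose, by Schur's lemma. So it can be rescaled to respect the duality of $W$ and $T$. We therefore count pairs $\tau=\sum s_i\otimes t_i$, $\tau'=\sum s'_i\otimes t'_i$ with the same matrices $\omega,\eta,\zeta$, and subtract $r^2$ for the choice of basis.

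Let $E_0\subset E(D)$ be the rank 2 subsheaf generated by $W$. As a bundle with sections it is determined by $\omega$. Let its colength be $n=n_0+\sum_{p\in D}n_p$, where $n_0$ is the part off $D$. We fix these numbers and the ranks of the maps $W\to E_p$. Put $n_p^*=n_p-2$ if this rank is zero, and $n_p^*=n_p$ otherwise.

The punctual Quot scheme of length $l$ of a rank 2 bundle has dimension $l$. So the choices of $E$, $E_0$, $s$ and $E'$ contribute at most
$$3g-3,\qquad2n_0+\sum n_p^*,\qquad r(2d-n+h^1(E_0)),\qquad n_0+\sum n_p^*$$
parameters respectively. For $(t(p),t'(p))$ there are three possibilities.
\begin{itemize}
\item If $s(p)$ has rank 2, then $\zeta_p$ determines $t'(p)$, giving $2r$ parameters.
\item If $s(p)$ has rank 1 and $\zeta_p\ne0$, then $\zeta_p$ and $\eta_p$ determine $t'(p)$ up to one parameter. If $\zeta_p=0$, then $t(p)$ and $t'(p)$ lie in given lines. This gives at most $2r+1$.
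\item If $s(p)=0$, we have two $2\times r$ matrices with the same minors, giving at most $2r+3$.
\end{itemize}
The total is at most
\begin{equation}\label{count1}
\Delta+r\,h^1(E_0)-(r-3)n-\sum_{n_p>0}(n_p-1).
\end{equation}
Since $E_0$ is globally generated, $h^1(E_0)\leq2g$. If $h^1(E_0)\neq0$, the kernel of a nonzero map $E_0\to K$ has degree at least $2d-n$, so $n\geq d-g+1$ by semistability. This settles the case $r\geq4$, as $d$ is large.

If $r=3$, then by (a) the image of $\bigwedge^2W$ is a base-point-free net in $|\det E_0|$, and this net determines $(E_0,W)$. Count instead the part $Z_0$ off $D$ of the degeneracy divisor, then the net, then $E$ and $E'$. This gives (\ref{count1}) again, with $h^1(E_0)$ replaced by $h^1(\det E_0)\leq g$.

If $n_0\geq2g-1$, the map $Z_0\mapsto\det E_0$ is smooth. By Gieseker's theorem the nets then move in the expected dimension, and the $h^1$ term can be omitted. If $n_0\leq2g-2$ and $h^1(\det E_0)\neq0$, then $n\geq2d$, and the last sum in (\ref{count1}) is at least $d-2g$. Either way the total is at most $\Delta$.

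\medskip{\it Case 2: the representation is not simple.}
Take a simple subrepresentation $(W_1,W_2^\perp)$, where $W_1,W_2\subset W$. Both subspaces are invariant under the $\zeta_p$, and
$$\omega(W_1,W_2)=0,\qquad\eta_p(W_1^\perp,W_2^\perp)=0.$$
Neither subspace is zero. Otherwise a nonzero element of $T$ would vanish wherever $T$ spans $E_p$, contrary to (b) and (c). Hence both lie in $H^0(A(D))$ for one line subbundle $A\subset E$, say of degree $g-1-m$. Put $B=E/A$, and denote images in $B$ by a bar.

The subrepresentation $(W_2,W_1^\perp)$ meets the given one nontrivially, so contains it. Thus $W_1\subset W_2$. Let $r_1,r_2,r_3$ be the dimensions of $W_1$, $W_2/W_1$, $W/W_2$. By (a) we have $r_3\geq2$. The space $W_1^\perp$ spans at most a line wherever $W_2^\perp$ does not vanish, so (b) and (c) give $r_1\geq2$.

Refine the flag by a composition series of $W_2/W_1$ under the $\zeta_p$. In an adapted basis write $\tau=\sum_{i=1}^3s_i\otimes t_i$, where $s_i,t_i$ are now $r_i$-tuples. At each $p\in D$,
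\begin{equation}\label{rels}
t_3\wedge t_3=t_2\wedge t_3=s_1\wedge t_2=s_1\wedge t_3=s_2\wedge t_3=0.
\end{equation}
The composition factors record the products $s_1\bar s_3\in H^0(K(2D))$, and at each $p$ they record
\begin{equation}\label{common}
t_1\wedge t_3,\quad s_1\wedge t_1,\quad s_3\wedge t_3,\quad\hbox{the diagonal blocks of }s_2\wedge t_2.
\end{equation}
The products determine $(A,s_1,\bar s_3)$ up to finitely many redistributions of base points. So we count pairs sharing $(A,s_1,\bar s_3)$ and the matrices (\ref{common}). The bases form a torsor under two parabolic groups with their Levi factors identified, which again has dimension $r^2$.

The choice of $A$ and the two extensions contributes $3g-3+4m$. The sections $(s,s')$ together form a section of $M(D)$, where
$$M=A^{\oplus(r_1+2r_2)}\oplus(E\times_BE')^{\oplus r_3},\qquad\chi(M)=-m(r+r_2).$$

We next count the values of $(s,s',t,t')$ at a point $p\in D$, fixing in each family which of the cases below occurs there. Suppose first that $t_2,t_3$ lie in $A_p$. The entries $s_2,t_2$ and the $A_p$-components of $s_3,t_1$, primed and unprimed, give $4r_2+2r_1+2r_3$ parameters. There remain $(s_1,\bar s_3,\bar t_1,t_3,\bar t_1',t_3')$, subject to (\ref{common}).
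\begin{itemize}
\item If $s_1\neq0$ and $\bar t_1\neq0$, then $\bar t'_1=\bar t_1$ and $t_3'=t_3$. The total is $4r$. We call such points {\it regular}.
\item If $\bar t_1=0$, the remaining entries give at most $r_1+2r_3$.
\item If $s_1=0$ and $\bar t_1\neq0$, they give at most $r_1+2r_3+1$ when $t_3\neq0$, and $2r_1+r_3$ when $t_3=0$.
\end{itemize}
Otherwise $s_1=0$ by (\ref{rels}), and there are two further possibilities.
\begin{itemize}
\item The entries of $t_3$ span a line $\lambda\neq A_p$. Then $s_2=0$ and $t_2$ lies in $\lambda$. The lines $\lambda,\lambda'$, the entries $t_2,t_2',\bar s_3$ and the components of $t_1,t_1'$ along the lines give $2+2r_2+r_3+2r_1$. The tensor product of $t_3$ with $(t_1,s_3)\bmod\lambda$ is shared, so the other entries give at most $r_1+2r_3+1$. The total is at most $3r+3$.
\item We have $t_3=0$, and $t_2$ does not lie in $A_p$. The entries $s_3,t_1$ and the $A_p$-components of $t_2$, primed and unprimed, give $3r_3+4r_1+2r_2$. The matrix $s_2\otimes\bar t_2$ is block triangular of rank at most one, so the supports of its two factors have at most one block in common. Since the diagonal blocks are shared, $(s_2,\bar t_2,s_2',\bar t_2')$ gives at most $2r_2+1$. The total is at most $4r-r_3+1$.
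\end{itemize}
As $r_1,r_3\geq2$, every irregular point gives at most $4r-1$.

Write $D=D'+D''$ with $D''$ the regular points. Given the values on $D'$, the section $(s,s')$ moves in dimension at most $h^0(M(D''))$. The total number of parameters is therefore at most
\begin{equation}\label{count2}
\Delta-\deg D'-m(r+r_2-4)+h^1(M(D'')).
\end{equation}
By (c), $s_1$ vanishes at all but at most $2g-2$ points of $D'$. Hence $h^1(A(D''))\leq3g$, and the last term of (\ref{count2}) is bounded. It vanishes unless $m+\deg D'>d-g$. So (\ref{count2}) is at most $\Delta$, except possibly when $(r_1,r_2,r_3)=(2,0,2)$ and $\deg D'$ is bounded.

In this last case the only condition on the pencil $s_1$ is to vanish at specified points. By Gieseker's theorem $(A,s_1)$ moves in the expected dimension, so the summands $A$ of $M$ contribute no excess. It remains to treat $E\times_BE'$. Since $H^1(E(D''))=0$, the group $H^1((E\times_BE')(D''))$ is the cokernel of the map
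$$H^0(E(D''))\to H^1(A(D''))$$
defined by the extension class $e'\in H^0(B^2)\dual$ of $E'$. Let $H\subset H^0(B(D''))$ be the image of the left-hand space, so that $\dim H\geq\deg D''-g$. The cokernel is nonzero only if $e'$ annihilates $\kappa H$ for some nonzero $\kappa\in H^0(B(-D''))$. This restricts $e'$ to codimension at least $\deg D''-4g$, which outweighs the bounded excess.
\end{proof}

\section{Vanishing cycles}

We write $e(\cdot)$ for the top Chern class.

\begin{prop}\label{key}
If $\alpha\in H^i(G^j)$ and $i<3g-3-j^2$, then $\alpha\cdot e(\bigwedge^2W)$ is standard.
\end{prop}

We begin by interpreting this product. The variety $X_r$ has two small resolutions:
$$X_r'=\{(W\subset L_1,\ \tau\in W\otimes L_2)\},\qquad X_r''=\{(T\subset L_2,\ \tau\in L_1\otimes T)\}.$$
Its intersection complex $\kk_r$ is the direct image of $\Q[\dim X_r]$ from either one.

The resolution $X_r'$ is a vector bundle over ${\rm Gr}(r,L_1)$, and $w$ is linear on its fibres. The corresponding section of the dual bundle has the smooth zero scheme $G^r$. So $w$ is a Morse-Bott function with hyperbolic Hessian.

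At a critical point, the derivatives in $\tau$ and in $W$ give $W\subset H^0(E)$ and $\tau\in W\otimes H^0(E)$. The derivative along $P$ says that the Petri map kills the symmetric part of $\tau$. The critical locus is therefore the total space of $\bigwedge^2W$ over $G^r$, and the vanishing cycles of $w$ form the constant sheaf on it. The same holds for $X_r''$.

Writing $\phi$ for the perverse vanishing cycle functor of $w$, we obtain
\begin{equation}\label{thom}
\begin{aligned}
H^a_c(X_r,\phi\kk_r)&=H^{a+3g-2-r^2}(G^r),\\
H^a(X_r,\phi\kk_r)&=H^{a+3g-2-r}(G^r).
\end{aligned}
\end{equation}
The natural map from the first group to the second is multiplication by $e(\bigwedge^2W)$. All these constructions are pulled back from $\lag$ along the smooth map $P\to\lag$.

\begin{proof}[Proof of proposition \ref{key}]
Put $\kk=\kk_j$. By (\ref{thom}) we must show that the image of
\begin{equation}\label{nat}
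H^a_c(X,\phi\kk)\to H^a(X,\phi\kk)
\end{equation}
is standard for $a\leq-2$.

We use mixed Hodge modules (\cite{S}, \S4.5), omit Tate twists, and measure weights relative to that of $\kk$. Recall that $f_*$ and $f^!$ preserve weights $\geq0$, and that there is no nonzero morphism from a complex of weights $\leq0$ to one of weights $\geq1$.

Extend $\pi$ to a projective morphism $\bar\pi:\overline X\to\ba$ with $X$ open and dense. Let $\overline\kk$ be the intersection complex of $\overline X$, and put
$$\qq={}^p\tau_{\leq-2}\,\bar\pi_*\overline\kk.$$
This is a pure direct summand of $\bar\pi_*\overline\kk$, and comes with a morphism $\qq\to\pi_*\kk$. The map (\ref{nat}) factors as
$$H_c^a(X,\phi\kk)\to H_c^a(\ba,\phi\bar\pi_*\overline\kk)\to H^a(\ba,\phi\pi_*\kk)\to H^a(X,\phi\kk).$$
The functor $\phi$ is exact for the perverse $t$-structure. By Artin's theorem (\cite{BBD}, \S4.1), a perverse sheaf on an affine variety has no compactly supported cohomology in negative degrees. So for $a\leq-2$ the second group is $H^a_c(\ba,\phi\qq)$.

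It therefore suffices to find a morphism $\pp\to\kk$ with two properties: the image of $H^*(X,\phi\pp)$ is standard, and $\qq\to\pi_*\kk$ factors through $\pi_*\pp$.

\smallskip{\it Construction of $\pp$.}
Let $\iota_r:X_r^\circ\to X$ be the inclusion. The variety of flags $W'\subset W\subset L_1$ of dimensions $r,j$, with $\tau\in W'\otimes L_2$, is a Grassmann bundle over $X_r'$. It maps to $X_j'$, isomorphically over $X_r^\circ$. Multiplying by Schubert classes and applying the Gysin map gives a morphism
$$u_r:\bigoplus_\nu\kk_r[-c_\nu]\to\kk$$
which is pulled back from $\lag$ and becomes an isomorphism under $\iota_r^!$. All $c_\nu\geq0$, since $\kk$ is perverse.

Let $N_r'\subset X_r'$ be the closed set where $W$ violates (a), and $N_r''\subset X_r''$ the closed set where $T$ violates (b) or (c). For $r\leq2$ both are the whole space. The dualising complexes of these sets, shifted by $-\dim X_r$ and pushed down, map to $\kk_r$. Compose with each component of $u_r$, and let $\pp\to\kk$ be the sum of all these morphisms, for $0\leq r\leq j$.

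A nonzero section of $E$ has at most $g-1$ zeros, and a nonzero section of $K$ has at most $2g-2$. So $N_r'$ and $N_r''$ both meet the critical locus only over $\Sigma^r$. The image of $H^*(X,\phi\pp)$ is thus obtained by applying the $u_r$ to classes on $G^r$ supported on $\Sigma^r$. It is standard by proposition \ref{sigma} and lemma \ref{univ}.

\smallskip{\it The factorisation.}
For a complex $\mathcal F$ on $X$ of weights $\geq0$ put $h(\mathcal F)={\rm Hom}(\qq,\pi_*\mathcal F)$. A distinguished triangle of such complexes gives an exact sequence
$$h(\mathcal F')\to h(\mathcal F)\to h(\mathcal F'')\to0,$$
because $\mathcal F'[1]$ has weights $\geq1$. We claim that $h(\pp)\to h(\kk)$ is surjective. Filtering by rank, it is enough to show that the terms of $\pp$ with index $r$ surject onto
$$h(\iota_{r*}\iota_r^!\kk)=\bigoplus_\nu h\bigl(\iota_{r*}\Q[\dim X_r-c_\nu]\bigr).$$

By proposition \ref{small}, the direct image on $\ba$ of $\Q_{U_r}[\dim X_r]$ lies in perverse degrees $\geq-1$. So neither it nor its shifts by $-c_\nu$ receive a nonzero morphism from $\qq$. The group above therefore comes from the subcomplex with supports in
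$$X_r^\circ\setminus U_r=(N_r'\cap X_r^\circ)\cup(N_r''\cap X_r^\circ).$$
By right exactness for the Mayer--Vietoris triangle, it comes from the two sets separately. By right exactness for restriction to an open set, it comes from $N_r'$ and $N_r''$. This proves the claim, and with it the proposition.
\end{proof}

\bigskip\noindent{\large\bf III Cohomology}

\section{The Lefschetz theorem}

\begin{theo}\label{main}
Let $C$ be a general curve, let $i<\rho$, and let $\epsilon$ be as in (\ref{eps}). Then $\hb^i(\ww_\circ)$ is spanned by tautological classes together with a Hodge substructure all of whose types satisfy $p,q\geq\epsilon$. In particular it is tautological if $i<2\epsilon$.
\end{theo}

\begin{proof}
We show first that $\hb^i(P_k)\subset\rr$. Since $P_k$ is open in $G^k$, a pure class on it is the restriction of some $\gamma\in H^i(G^k)$. Take $j=\lceil k/2\rceil$, so that
$$j^2+(k-j)(k-j+1)=\binom{k+1}2.$$
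Pull $\gamma$ back to $G^{j,k}$ and push it forward to a class $\alpha$ on $G^j$. The difference of dimensions is $\binom{k-j+1}2$, and hence
$$\deg\alpha=i+(k-j)(k-j+1)<3g-3-j^2.$$
By proposition \ref{key}, $\alpha\cdot e(\bigwedge^2W)$ is standard.

Over the open set $h^0(E)\leq k$, the map $G^{j,k}\to G^j$ is the inclusion of the Grassmann bundle ${\rm Gr}(j,V)$ over $P_k$. By the local description in section 1 its normal bundle is $S^2(V/W)\dual$. So on this Grassmann bundle our standard class is
$$\gamma\cdot e\bigl(S^2(V/W)\dual\bigr)\cdot e\bigl(\textstyle\bigwedge^2W\bigr).$$

Now $\prod_{a<b}(x_a+x_b)$ is the Schur polynomial of a staircase partition. Up to sign, the two top Chern classes are therefore $2^{k-j}$ times the Schubert class of $(k-j,\ldots,2,1)$, and the Schubert class of $(j-1,\ldots,2,1)$. Since $k-j$ is $j$ or $j-1$, these partitions are complementary in the $j\times(k-j)$ rectangle. Integration along the fibres gives $\pm2^{k-j}\gamma|_{P_k}\in\rr$.

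Finally, the stable part of $P_k$ is a $\bp^1$-bundle over $\ww_\circ$, with cohomology
$$H^*(\ww_\circ)\oplus c_1(\ell)H^*(\ww_\circ).$$
By \cite{AB}, the ring $H^*(P)$ is generated by $c_1(\ell)$ and the K\"unneth components of $c_2({\rm End}\,E)$, and $c_1(\ell)^2$ is a multiple of one of these components. Projection onto the first summand is a morphism of Hodge structures, and gives the theorem.
\end{proof}

\begin{cor}\label{cor}
Let $C$ be general, and suppose that $\ww^{k-1}$ is nonempty and $\rho>0$.
\begin{enumerate}
\item For $p+q<\rho$, the Hodge type $(p,q)$ occurs in $\hb^*(\ww_\circ)$ only if $p\leq2q$ and $q\leq2p$.
\item A desingularisation $Y$ of $\ww^{k-1}$ is connected, and $H^i(Y,\oo_Y)=0$ for $0<i<\rho$.
\item If $\rho\geq5$, then ${\rm Pic}(\ww_\circ)\otimes\Q$ is generated by $\ll$, and $\hb^3(\ww_\circ)$ is a quotient of $H^1(C)(-1)$.
\end{enumerate}
\end{cor}

\begin{proof}
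The tautological generators have types $(n,n)$, $(2,1)$ and $(1,2)$, while the remaining classes have $p,q\geq\rho/3$. This proves part 1.

The theorem in degree zero gives connectedness. Holomorphic forms on $Y$ inject into the cohomology of any dense Zariski open subset, so part 2 follows from part 1.

If $\rho\geq5$, the pure cohomology is tautological in degrees at most 3. The only generators of degree 3 are the K\"unneth components indexed by $H^1(C)$. In degree 2 both generators are multiples of $c_1(\ll)$; for $c_1(V)$ this follows from $H^1(E)=V\dual$. Since $H^1(Y,\oo_Y)=0$, the rational Picard group of $\ww_\circ$ injects into $\hb^2(\ww_\circ)$.
\end{proof}

\begin{rem}
{\it (i)} The theorem fails in degree $i=\rho$. For $(g,k)=(13,8)$ and $(16,9)$ the locus consists of 3 and 11 points respectively (\cite{FJP}, \cite{FV}), and for $(g,k)=(11,7)$ it is a K3 surface \cite{M2}.

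{\it (ii)} If $k\geq10$ and $0<\rho\leq k$, then $9g\leq2k^2$. In this case $\ww^k$ is empty and no strictly semistable bundle has $k$ sections. So $\ww^{k-1}=\ww_\circ$ is smooth and projective, and its entire rational cohomology below the middle dimension is tautological.

{\it (iii)} When $9g>2k^2$ and $2\rho/3\leq i<\rho$, we do not know whether the classes contributed by lemma \ref{qa} are tautological.
\end{rem}

\end{document}
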